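\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Vt}{\widetilde V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\centerline{\bf\large The Phonon Branch of the Gaussian RPA for Uniform Bosons}
\centerline{\bf Existence at Arbitrary Coupling, Sound Speed and End Point}
\vskip 0.3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\bigskip

We study the generalized RPA that the Gaussian time-dependent variational principle gives for a uniform Bose gas in three dimensions, with a repulsive potential of positive type. Kerman and Tommasini found a zero mode of these equations at total momentum $P=0$. They expected it to continue as a bound state, which might become unbound at a critical momentum. We prove that at every density and every interaction strength the zero mode continues into a simple isolated phonon with $mc^2=\rho\,d\mu/d\rho>0$, and that no bound state remains at large $P$. In the high density limit, for a convex Bogoliubov spectrum, we treat all momenta. The RPA is then stable, its only bound state follows the Bogoliubov law up to a relative error $O(1/\rho)$, and this state is lost at a momentum $P_c\propto\rho^{-1/4}$ whose coefficient we obtain.

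\section{Introduction}

Our aim is to find the spectrum below the two quasi-boson continuum in the generalized RPA of Kerman and Tommasini \cite{KT}. The static Gaussian solution has a gap $\Delta$ in its quasi-boson energy \cite{GA,CDZ}. It is shown in \cite{KT} that the RPA nevertheless has a zero mode at $P=0$. Its continuation to $P\neq0$ and its possible disappearance at a critical momentum are left there as expectations. Stability is assumed, and the slope of the dispersion relation is not calculated. We settle these points for small and for large $P$ at arbitrary coupling, and for all $P$ at high density. In units $\hbar=2m=1$ the two main formulas are
\[
\Omega(P)^2=2\rho\frac{d\mu}{d\rho}\,P^2+O(P^4),\qquad
P_c^4=\frac{16\,\Delta^2}{3\kappa},
\]
where $\kappa$ is the coefficient of $k^4$ in the square of the Bogoliubov energy. The precise statements are Theorems 1--3.

The first formula is the one expected on physical grounds. Hohenberg and Martin \cite{HM} explained why the response of a conserving approximation should be gapless, and Gavoret and Nozi\`eres \cite{GN} derived the compressional sound speed for the exact gas in perturbation theory. Such arguments do not show that the mode exists, is isolated and has a real frequency at finite coupling. Within the Gaussian theory, the one-dimensional contact interaction is treated in \cite{KT2}. The closest later work is that of Guaita et al.\ \cite{Gu}, who diagonalized the equations numerically for the Bose--Hubbard model and saw an isolated gapless mode that can merge with the continuum. The rigorous work \cite{NRS,Ol} concerns the static functional, and the recent studies \cite{DP} of phonon dispersion and damping are expansions at weak coupling. We know of no earlier proof of the phonon branch of the Gaussian RPA at arbitrary coupling, and of no earlier formula for its end point.

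Section 2 fixes the formalism and Section 3 gives the bounds that we need on the static solution. Section 4 sets up the RPA and derives a Ward identity at finite momentum. In Section 5 we construct the phonon, and in Section 6 we find where it ends. Section 7 contains some remarks on the scope of the results.

\section{General Formalism}

The potential $V\not\equiv0$ is radial and continuous, decays faster than any power, and satisfies
\begin{equation}\label{V}
V\ge0,\qquad \Vt\ge0,
\end{equation}
where $\Vt$ is its Fourier transform. Its strength is arbitrary. It follows that $\Vt$ is integrable and that all its derivatives lie in $L^2\cap L^\infty$. We write $\lambda=\Vt(0)$, $\int_k=(2\pi)^{-3}\int d^3k$ and
\[
\Vt*f(k)=\int_p\Vt(k-p)f(p),\qquad (f,f')_V=\int_k\bar f\;\Vt*f',\qquad \|f\|_V^2=(f,f)_V .
\]
In coordinate space $(\cdot,\cdot)_V$ is the scalar product with weight $V\ge0$. The Schwarz inequality therefore gives
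\begin{equation}\label{CS}
|\Vt*f(k)|\le\sqrt\lambda\,\|f\|_V .
\end{equation}

As in \cite{KT}, a Gaussian state is described by real fields $\phi,\pi$ and real symmetric kernels $G,\Sigma$. The action is
\begin{equation}\label{action}
S=\int dt\Big(\int_x\pi\dot\phi+\Tr\Sigma\dot G-{\cal H}+\mu{\cal N}\Big).
\end{equation}
Introduce the kernels
\[
X=G-\tfrac12,\qquad Y=\tfrac14G^{-1}+4\Sigma G\Sigma-\tfrac12,\qquad Q=2G\Sigma .
\]
The density is $\rho(x)=\frac12[\phi^2+\pi^2+X(x,x)+Y(x,x)]$, with ${\cal N}=\int_x\rho$, and Wick's theorem gives
\begin{align}
{\cal H}={}&\tfrac12\Tr[-\nabla^2(X+Y)]+\tfrac12\int_x\big(|\nabla\phi|^2+|\nabla\pi|^2\big)\nonumber\\
&+\tfrac12\int_{x,y}V(x-y)\Big[\rho(x)\rho(y)+\tfrac12X^2+\tfrac12Y^2+Q^2\nonumber\\
&\qquad\qquad+X\phi(x)\phi(y)+Y\pi(x)\pi(y)+2Q\,\phi(x)\pi(y)\Big].\label{H}
\end{align}
All kernels in the bracket are evaluated at $(x,y)$.

\section{Uniform Static Solution}

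For a uniform static state put $\pi=\Sigma=0$, $n=\phi^2/2$, $X=\gamma+\alpha$ and $Y=\gamma-\alpha$. Here $n$ is the condensate density, $\gamma(k)$ the momentum distribution and $\alpha(k)$ the pair amplitude. With
\[
\rho_\gamma=\int_k\gamma,\quad K=\int_kk^2\gamma,\quad I=\|\gamma\|_V^2+\|\alpha\|_V^2,\quad \nu=-\int_k\Vt X,
\]
the density is $\rho=n+\rho_\gamma$ and the energy per volume is
\begin{equation}\label{energy}
K+\tfrac12\lambda\rho^2+\tfrac12I-n\nu .
\end{equation}
We use one published result, the existence of canonical minimizers at $T=0$ \cite{NRS}. Under hypotheses implied by ours, it states that for each $\rho>0$ the energy (\ref{energy}) attains its minimum on the set
\[
n=\rho-\rho_\gamma\ge0,\qquad \gamma\ge0,\qquad \alpha^2\le\gamma(\gamma+1),\qquad K<\infty .
\]
At fixed $n$ the set and the energy are convex, so averaging over rotations gives a radial minimizer. By a \emph{ground state} we mean any radial minimizer.

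A small negative $\alpha$ near $k=0$ lowers the energy below $\frac12\lambda\rho^2$. A ground state therefore has $n>0$ and $\nu>0$. We set $\mu=\lambda\rho-\nu$ and define the continuous functions
\begin{equation}\label{AB}
A=k^2+\nu+\Vt*Y,\qquad b=k^2+\nu+\Vt*X,\qquad B=b+2n\Vt .
\end{equation}
We also write $h=\frac12(A+B)>0$ and $g=\frac12(B-A)=n\Vt+\Vt*\alpha$.

Varying along a segment towards any admissible $(\gamma',\alpha')$ shows that the ground state minimizes the linear functional
\begin{equation}\label{lin}
\int_k(h\gamma'+g\alpha')=\tfrac12\int_k(BX'+AY').
\end{equation}
The constraint reads $(X'+\frac12)(Y'+\frac12)\ge\frac14$ with both factors positive, so the minimization is pointwise. It forces $A,B>0$ almost everywhere and gives the static solution of \cite{KT}, which we write as
\begin{equation}\label{sol}
A=\omega e^{-s},\quad B=\omega e^{s},\quad G=\tfrac12e^{-s},\quad
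\gamma=\tfrac12(\cosh s-1),\quad\alpha=-\tfrac12\sinh s .
\end{equation}
The function $\omega=\sqrt{AB}$ is the quasi-boson energy.

The next two steps give quantitative forms of Oldenburg's results \cite{Ol} that $n>\rho_\gamma$ and that $\omega$ has a gap. Shifted trial states are also used in \cite{Ol}.

By (\ref{sol}) the minimum of (\ref{lin}) is $-W$, where $W=\int_k\omega\gamma>0$. By (\ref{AB}) it is also $K+\nu\rho_\gamma+I-n\nu$. Hence
\begin{equation}\label{virial}
\theta\,n\nu=K+I+W,\qquad\theta\equiv1-\rho_\gamma/n,
\end{equation}
and $0<\theta<1$.

Now fix $k$ and let $Tf(p)=\frac12[f(p+k)+f(p-k)]$. The pairs $(T\gamma,\pm T\alpha)$ are admissible, and their kinetic energy is $K+k^2\rho_\gamma$. In coordinate space $T$ multiplies by $\cos k\cdot x$, so $|(f,Tf)_V|\le\|f\|_V^2$. Inserting these pairs in (\ref{lin}) and comparing with the minimum, we find
\[
k^2\rho_\gamma+n\big[\nu+\Vt*(\gamma\pm\alpha)(k)\big]\ge0 .
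\]
This says that
\begin{equation}\label{lower}
A(k)\ge\theta k^2,\qquad B(k)\ge b(k)\ge\theta k^2 .
\end{equation}
At the origin $b(0)=0$, $B(0)=2n\lambda>0$ and $A(0)=2\nu+2\int_k\Vt\gamma>0$. Thus $A$, $B$ and $\omega$ are bounded above and below by positive multiples of $1+k^2$.

Since $|\alpha|\le\gamma+\sqrt\gamma$, we have $\alpha\in L^1+L^2$, and all derivatives of $g$ lie in $L^2\cap L^\infty$. From $\tanh s=g/h$ it follows that $s$ is smooth and
\begin{equation}\label{reg}
(1+k^2)\,\partial^js\in L^2\cap L^\infty\quad\text{for all }j\ge0 .
\end{equation}
Finally, $0<\nu\le-\int_k\Vt\alpha$ and (\ref{CS}) give $\nu^2\le\lambda I$. Together with $I\le n\nu$ and $\|X\|_V^2+\|Y\|_V^2=2I$ this yields
\begin{equation}\label{apriori}
\nu^2\le\lambda I,\qquad \nu\le n\lambda,\qquad |\Vt*X|,\ |\Vt*Y|\le\sqrt2\,n\lambda .
\end{equation}

\section{Small Oscillations and the Generalized RPA}

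\subsection{The quadratic Hamiltonian}

Let $G_0$ be the equilibrium kernel. We parametrize nearby states by
\[
G=G_0^{1/2}e^{2u}G_0^{1/2},\qquad\Sigma=\tfrac12G_0^{-1/2}vG_0^{-1/2},\qquad\delta\phi=u_0,\qquad\pi=v_0,
\]
with real symmetric kernels $u,v$. To second order $\xi=(u,u_0)$ and $\eta=(v,v_0)$ are canonically conjugate in (\ref{action}).

In momentum space the two arguments of a kernel are $k_\pm=q\pm P/2$, and different values of $P$ decouple. At fixed $P$ the vectors $\xi,\eta$ belong to $L^2_{\rm even}(\mathbb R^3)\oplus\mathbb C$, with measure $\int_q$. We write $f_\pm=f(k_\pm)$ and
\[
\sigma=\tfrac12(s_++s_-),\qquad\tau=\tfrac12(s_+-s_-),\qquad\Omega_2(q)=\omega_++\omega_- .
\]
To first order
\[
\delta X=e^{-\sigma}u,\qquad\delta Y=-e^{\sigma}u,\qquad Q=e^{-\tau}v,
\]
and the change in density is
\[
\delta\rho=\langle N,\xi\rangle,\qquad N=(-\sinh\sigma,\ \phi).
\]

The terms of ${\cal H}-\mu{\cal N}$ linear in the changes of $X$ and $Y$ are $\frac12\Tr(B\,\delta X+A\,\delta Y)$. By (\ref{sol}), their second order part is $\Tr\omega(u^2+v^2)$. The other second order terms are read off from (\ref{H}). The total is $\frac12\cA[\eta]+\frac12\cB[\xi]$, with
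\begin{align}
\cA[\eta]={}&\int_q\Omega_2|v|^2+\|e^{-\tau}v\|_V^2+2\phi\re\bar v_0\!\int_q\Vt_+e^{-\tau}v+A(P)|v_0|^2,\label{cA}\\
\cB[\xi]={}&\int_q\Omega_2|u|^2+\tfrac12\|e^{-\sigma}u\|_V^2+\tfrac12\|e^{\sigma}u\|_V^2+\Vt(P)|\langle N,\xi\rangle|^2\nonumber\\
&+2\phi\re\bar u_0\!\int_q\Vt_+e^{-\sigma}u+b(P)|u_0|^2.\label{cB}
\end{align}
These forms define the RPA. Its equations of motion are $\dot\xi=\cA\eta$ and $\dot\eta=-\cB\xi$.\footnote{In the variables of \cite{KT}, (\ref{cA}) and (\ref{cB}) reproduce the matrices given there, except for the coupling of $\delta\Sigma$ to $\delta\pi$. We obtain $\phi(G_+\Vt_++G_-\Vt_-)$ instead of $\frac12\phi(G_++G_-)(\Vt_++\Vt_-)$. The difference is an exchange term that vanishes at $P=0$ and for a contact interaction. It is needed for the identity (\ref{ward}).}

Both operators equal $\Omega_2\oplus0$ plus a bounded perturbation. The perturbation is relatively compact, because $V$ vanishes at infinity and $\Omega_2$ grows like $q^2$. Their essential spectrum is therefore $[E(P),\infty)$, where
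\[
E(P)=\min_q\Omega_2(q)
\]
is the two quasi-boson threshold.

When $\cB$ is strictly positive, the squared frequencies form the spectrum of
\[
L=\cB^{1/2}\cA\,\cB^{1/2}=\cB^2+\cB^{1/2}(\cA-\cB)\cB^{1/2}.
\]
The last term is form compact relative to $\cB^2$. So $L$ is self-adjoint as a form sum, and its essential spectrum is $[E^2,\infty)$. Its Rayleigh quotient is $\cA[\eta]/\langle\eta,\cB^{-1}\eta\rangle$. We call an eigenvalue of $L$ below $E^2$ a \emph{bound state}. We call the RPA \emph{stable} at $P$ if $\cA$ and $\cB$ are both strictly positive, as in Thouless's criterion \cite{Th}.

To count bound states we use, for $0\le\Omega\le E$, the form
\begin{equation}\label{M}
M_\Omega=\cB[\xi]+\cA[\eta]-2\Omega\re\langle\xi,\eta\rangle .
\end{equation}
Its minimum over $\xi$ is $\cA[\eta]-\Omega^2\langle\eta,\cB^{-1}\eta\rangle$, attained at $\xi=\Omega\cB^{-1}\eta$. The number of eigenvalues of $L$ below $\Omega^2$ is thus at most the number of negative directions of $M_\Omega$.

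\subsection{Local conservation of particles}

The zero mode equation of \cite{KT} has an exact extension to every $P$:
\begin{equation}\label{ward}
\cA N=J,\qquad J=\big(2P\cdot q\,\sinh\tau,\ \phi P^2\big).
\end{equation}
To check it, note that $-e^{-\tau}\sinh\sigma=X_+-Y_-$. By (\ref{AB}), the first component of $\cA N$ is then the even part in $q$ of
\[
-\Omega_2\sinh\sigma+e^{-\tau}\big(B_+-A_--2P\cdot q\big).
\]
Now $e^{-\tau}B_+=\omega_+e^{\sigma}$ and $e^{-\tau}A_-=\omega_-e^{-\sigma}$. The even part of their difference is $\Omega_2\sinh\sigma$, which cancels the first term. What remains is $2P\cdot q\sinh\tau$. The second component is $\phi[-\nu-\Vt*Y(P)+A(P)]=\phi P^2$.

Since $\sinh\sigma\sinh\tau=\gamma_+-\gamma_-$, we obtain the $f$-sum rule
\begin{equation}\label{fsum}
\cA[N]=\phi^2P^2-2\int_qP\cdot q\,(\gamma_+-\gamma_-)=2\rho P^2 .
\end{equation}

Suppose that $\cB$ is strictly positive, and put $\chi(P)=\langle N,\cB^{-1}N\rangle$. The Schwarz inequality with $\xi=(0,1)$ gives $\chi\ge\phi^2/B(P)$. Taking $\eta=N$ as a trial vector, in the spirit of Feynman \cite{Fe} and of the sum rule method \cite{PS}, we get
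\begin{equation}\label{upper}
\inf\operatorname{spec}L\le\frac{2\rho P^2}{\chi(P)}\le\frac{\rho}{n}P^2B(P).
\end{equation}

\section{The Goldstone Mode}

\subsection{Positivity of $\cB$ at zero momentum}

The term in (\ref{cB}) that couples $u_0$ to $u$ has no sign, and it is not small at strong coupling. We show that it can never destroy positivity at $P=0$.

The operator is real, so we take $\xi$ real. Put
\[
\delta\gamma=-u\sinh s,\qquad\delta\alpha=u\cosh s,\qquad z=\phi u_0/n,\qquad \ell=\int_k\Vt\,\delta X .
\]
Then $\delta\rho=nz+\int_k\delta\gamma$ and
\[
\cB[\xi]=2\int_k\omega u^2+\|\delta\gamma\|_V^2+\|\delta\alpha\|_V^2+\lambda\,\delta\rho^2+2zn\ell .
\]
The static equations give $h\,\delta\gamma+g\,\delta\alpha=0$ pointwise. Integrating this relation, we find
\[
n\ell=-\int_kk^2\delta\gamma-(\gamma,\delta\gamma)_V-(\alpha,\delta\alpha)_V-\nu(\delta\rho-nz).
\]
We substitute for $n\ell$ and complete the squares:
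\begin{align}
\cB[\xi]={}&2\int_k\omega\Big(u+\frac{zk^2\sinh s}{2\omega}\Big)^2+\|\delta\gamma-z\gamma\|_V^2+\|\delta\alpha-z\alpha\|_V^2\nonumber\\
&+\lambda\Big(\delta\rho-\frac{\nu z}{\lambda}\Big)^2+\Gamma z^2,\label{squares}
\end{align}
where
\[
\Gamma=2n\nu-I-\frac{\nu^2}{\lambda}-\int_k\frac{k^4\sinh^2s}{2\omega}.
\]
We have $\sinh^2s=4\gamma(\gamma+1)$, and by (\ref{lower})
\[
\frac{\gamma+1}{\omega}=\frac14\Big(\frac1{\sqrt A}+\frac1{\sqrt B}\Big)^2\le\frac1{\theta k^2}.
\]
The integral in $\Gamma$ is therefore at most $2K/\theta$. With (\ref{virial}) and (\ref{apriori}),
\begin{equation}\label{Gamma}
\Gamma\ge\frac{2(K+I+W)}{\theta}-2I-\frac{2K}{\theta}\ge2W>0 .
\end{equation}
So $\cB\ge0$, and $\cB[\xi]=0$ forces first $z=0$ and then $u=0$. Since the essential spectrum starts at $E(0)>0$, there is a $\beta>0$ with $\cB\ge2\beta$ at $P=0$.

By (\ref{reg}), $N$ depends smoothly on $P$, and so does $\cB$, both as a form and as an operator on its fixed domain. Both are even in $P$. For small $P$ we conclude that
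\begin{equation}\label{chi}
\cB\ge\beta,\qquad\chi(P)=\chi(0)+O(P^2).
\end{equation}

\subsection{The compressibility}

Regard $\mu$ as a parameter, with $\lambda\rho-\mu$ in place of $\nu$ in (\ref{AB}). The static equations for $(s,\phi)$ are
\[
\tfrac12\big(Be^{-s}-Ae^{s}\big)=0,\qquad\phi\Big(\lambda\rho-\mu+\int_k\Vt X\Big)=0 .
\]
Their left sides define a smooth map from radial $s$ with $(1+k^2)s\in L^2\cap L^\infty$, and real $\phi$, into $(L^2\cap L^\infty)\oplus\mathbb R$. At the ground state, its derivative with respect to $(u,u_0)=(-\delta s/2,\delta\phi)$ is $\cB$ at $P=0$, and its derivative with respect to $\mu$ is $-N$.

The operator $\cB$ is invertible between these spaces. Indeed it is invertible in $L^2$, and convolution with $\Vt$ maps $L^2$ into $L^\infty$. By the implicit function theorem a unique smooth curve of static solutions passes through the ground state. Along this curve $d\xi/d\mu=\cB^{-1}N$, so
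\begin{equation}\label{compress}
\frac{d\rho}{d\mu}=\chi(0),\qquad\frac1\lambda<\chi(0)<\infty .
\end{equation}
The lower bound is $\chi(0)\ge\phi^2/B(0)$. It is strict because $\cB(0,1)=\lambda\phi N+(\phi\Vt e^{-s},0)$ is not parallel to $N$. From now on $d\mu/d\rho$ denotes the slope of this curve.

\subsection{The dispersion relation}

Let $P$ be small and put $\Omega_*^2=2\beta\min\omega$. On the subspace $v_0=0$, which has codimension one, (\ref{cA}) and (\ref{chi}) give
\[
\cA[\eta]\ge E\|\eta\|^2\ge\Omega_*^2\,\langle\eta,\cB^{-1}\eta\rangle .
\]
By the min-max principle, the spectrum of $L$ below $\Omega_*^2$ consists of at most one simple eigenvalue. By (\ref{upper}) this eigenvalue is present for small $P$. We call it $\Omega(P)^2$.

Consider the spectral measure of $L$ in the vector $\zeta=\cB^{-1/2}N$. It describes the density response: a weak external potential of frequency $w$ induces $\delta\rho=-\langle\zeta,L(L-w^2)^{-1}\zeta\rangle$ per unit potential. The Ward identity gives $L\zeta=\cB^{1/2}J$, so the first three moments of the measure are
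\[
m_0=\chi(P),\qquad m_1=2\rho P^2,\qquad m_2=\cB[J].
\]
The bound
\[
|\tau|\le\tfrac12|P|\int_{-1/2}^{1/2}|\nabla s(q+rP)|\,dr
\]
and (\ref{reg}) show that $m_2=O(P^4)$.

Apart from an atom of weight $Z$ at $\Omega(P)^2$, the measure is supported in $[\Omega_*^2,\infty)$. That part has mass at most $m_2/\Omega_*^4$ and first moment at most $m_2/\Omega_*^2$. Therefore
\begin{equation}\label{Z}
Z=\chi(P)-O(P^4),\qquad Z\,\Omega(P)^2=2\rho P^2-O(P^4).
\end{equation}
Dividing these relations and using (\ref{chi}) and (\ref{compress}), we arrive at our first result.

\begin{theorem}
Let $V$ be as in Section 2, with any strength, and take a ground state at any density $\rho>0$. There are $P_0,\Omega_*>0$ such that for $0<|P|\le P_0$ the RPA is stable and has exactly one frequency below $\Omega_*$. This frequency is a simple bound state, and
\[
\Omega(P)=c|P|+O(|P|^3),\qquad c^2=2\rho\,\frac{d\mu}{d\rho},\qquad0<c^2<2\lambda\rho .
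\]
It carries all of the $f$-sum rule except a fraction $O(P^2)$, and all of the static density response except a fraction $O(P^4)$.
\end{theorem}

In ordinary units the speed obeys $mc^2=\rho\,d\mu/d\rho$. It is always strictly below the Bogoliubov speed computed with $\lambda$.

\section{The End of the Bound State}

\subsection{Large momentum at arbitrary coupling}

For $0\le\Omega\le E$ the terms of $M_\Omega$ that are diagonal in $q$ satisfy
\begin{equation}\label{diag}
\int_q\Omega_2(|u|^2+|v|^2)-2\Omega\re\langle u,v\rangle\ge\int_q(\Omega_2-\Omega)(|u|^2+|v|^2)\ge0 .
\end{equation}
By (\ref{CS}), the terms that couple one and two quasi-bosons can be absorbed in the repulsion:
\begin{align*}
\tfrac12\|e^{-\sigma}u\|_V^2+2\phi\re\bar u_0\!\int_q\Vt_+e^{-\sigma}u&\ge-4n\lambda|u_0|^2,\\
\|e^{-\tau}v\|_V^2+2\phi\re\bar v_0\!\int_q\Vt_+e^{-\tau}v&\ge-2n\lambda|v_0|^2 .
\end{align*}
Thus $M_\Omega$ is at least the middle expression in (\ref{diag}) plus
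\[
\big(b(P)-4n\lambda-\Omega\big)|u_0|^2+\big(A(P)-2n\lambda-\Omega\big)|v_0|^2 .
\]
From (\ref{apriori}), both $A(P)$ and $b(P)$ are at least $P^2+\nu-\sqrt2\,n\lambda$. Also
\[
E\le2\omega(P/2)\le2h(P/2)\le\tfrac12P^2+2\nu+2\lambda\rho .
\]
Both coefficients are therefore at least $\frac12P^2-(7+\sqrt2)\lambda\rho$, which is positive for $P^2\ge17\lambda\rho$. The choice $\Omega=0$ then proves stability, and the choice $\Omega=E$ excludes bound states.

\begin{theorem}
Under the hypotheses of Theorem 1, if $P^2\ge17\lambda\rho$ the RPA is stable and has no bound state.
\end{theorem}

\subsection{The critical momentum at high density}

We now let $\varepsilon=1/\rho\to0$ with $U=\rho\Vt$ fixed, and write $U_0=U(0)$. The Bogoliubov energy $\omega_B$ is given by
\[
\omega_B(k)^2=k^4+2k^2U(k)=2U_0k^2+\kappa k^4+O(k^6),\qquad\kappa=1+U''(0),
\]
where primes denote radial derivatives. We assume that it is convex in the sense that
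\begin{equation}\label{convex}
\kappa>0,\qquad\omega_B''(k)>0\quad\text{for all }k>0 .
\end{equation}
This holds for every sufficiently small multiple of any potential allowed in Section 2. In that case direct differentiation gives $\omega_B^3\omega_B''=2k^6+6Uk^4$, up to a uniformly small relative error. Below, $C$ and $C_1$ denote positive constants that depend only on $U$ and may change from line to line.

\paragraph{The static solution.}
Since $X\ge-\frac12$, we have $\nu\le\frac12\int_k\Vt\le C\varepsilon$. By (\ref{virial}), $K$ and $I$ are bounded. The bound on $K$ controls the integral of $\gamma$ outside a small fixed ball. Inside the ball $\Vt(k-p)\ge\varepsilon U_0/2$, so the bound on $I$ gives $\rho_\gamma\le C\varepsilon^{-1/2}$. Hence $\theta\ge\frac12$ and $n\ge\rho/2$ for small $\varepsilon$.

Now (\ref{lower}) gives $A\ge k^2/2$ and $B\ge k^2/2+U$, while (\ref{apriori}) gives $A,B\le C(1+k^2)$. It follows that $\gamma\le C/|k|$ for $|k|\le1$, and so $\rho_\gamma\le C$. Then $X$ and $Y$ are bounded in $L^1+L^2$, and every derivative of $\Vt*X$ and $\Vt*Y$ is uniformly $O(\varepsilon)$. With $a=A(0)$ we obtain, uniformly in $k$,
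\begin{equation}\label{weak}
\frac{A}{k^2+a}=1+O(\varepsilon),\qquad\frac{b}{k^2}=1+O(\varepsilon),\qquad\frac{B}{k^2+2U}=1+O(\varepsilon).
\end{equation}

We also have $a=-2\int_k\Vt\alpha=\varepsilon\int_kUg/\omega$, with $g=U+O(\varepsilon)$ and $\omega\ge\omega_B/C$. Dominated convergence gives the gap $\Delta=\omega(0)$:
\begin{equation}\label{gap}
\Delta^2=2n\lambda a=\frac{2U_0}{\rho}\Big(\int_k\frac{U^2}{\omega_B}+o(1)\Big).
\end{equation}
In particular $\Delta$ is of exact order $\varepsilon^{1/2}$. Setting $p(k)=\min(1,|k|+\Delta)$, we record that
\begin{equation}\label{sbounds}
e^{-s}\le Cp,\qquad e^{s}\le C/p,\qquad|s|\le C/k^2\ \text{ for }|k|\ge1 .
\end{equation}

\paragraph{The threshold.}
Write $\omega^2=F(x)$ with $x=k^2$. The derivative bounds above show that $F$ converges in $C^3[0,1]$ to its Bogoliubov form. So $F=\Delta^2+f_1x+f_2x^2+O(x^3)$, with $f_1\to2U_0$ and $f_2\to\kappa$, and
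\[
\omega^3\omega''=(F_x+2xF_{xx})F-xF_x^2=\Delta^2\big(f_1+O(x)\big)+3f_1f_2x^2+O(x^3).
\]
On a small fixed ball this gives
\[
\omega''\ge\frac{\Delta^2+k^4}{C(\Delta+|k|)^3}\ge\frac{p(k)}{C_1}.
\]
Outside the ball $\omega''=\omega_B''+O(\varepsilon)\ge1/C$, by (\ref{convex}) and $\omega_B''(\infty)=2$. The transverse eigenvalue $\omega'/|k|$ of the Hessian of $\omega$ is the mean of $\omega''$ over $[0,|k|]$. The whole Hessian is therefore at least $p(k)/C$.

We apply Taylor's formula to $\omega(P/2+q)+\omega(P/2-q)$ and use $|P/2+rq|+|P/2-rq|\ge\max(|P|,2r|q|)$ for $0\le r\le1$. The result is
\begin{equation}\label{thr}
E=2\omega(P/2),\qquad\Omega_2-E\ge\frac{q^2\Lambda}{C},\qquad\Lambda=\min(1,|q|+|P|+\Delta).
\end{equation}

\paragraph{Three integrals.}
By Theorem 2 we may restrict attention to $P^2\le17U_0$. Define
\[
\|u\|_*^2=\int_q(\Omega_2-E)|u|^2,\qquad R(f)=\int_q\frac{|f|^2}{\Omega_2-E},
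\]
so that $|\int_qfu|\le R(f)^{1/2}\|u\|_*$. We claim that
\begin{equation}\label{R}
R(\Vt_+e^{-\sigma})\le C\varepsilon^2,\qquad R(\sinh\sigma)\le\frac{C}{(|P|+\Delta)^2},\qquad R(P\cdot q\sinh\tau)\le CP^2 .
\end{equation}

For the first bound, (\ref{sbounds}) gives $e^{-2\sigma}\le Cp_+p_-\le C_1\Lambda$, and $\int_qU_+^2/q^2$ is bounded.

For the other two, the region outside a large fixed ball contributes at most $C$ and $CP^2$ respectively, since $|\sigma|,|\tau|\le C/q^2$ there. Inside the ball, the larger of $p_+$ and $p_-$ is comparable to $\Lambda$, so
\[
\sinh^2\sigma\le\frac{C}{\Lambda}\Big(\frac1{p_+}+\frac1{p_-}\Big),\qquad
\sinh^2\tau\le C\Lambda\Big(\frac1{p_+}+\frac1{p_-}\Big).
\]
The angular average of $1/|k_\pm|$ is $1/\max(|q|,|P|/2)$, and $p_\pm\ge\Delta$. The angular average of $1/p_\pm$ is thus at most $C/\Lambda$. By (\ref{thr}), the two contributions are bounded by $C\int d|q|\,\Lambda^{-3}$ and $CP^2\int d|q|\,q^2/\Lambda$ over a bounded interval. This proves (\ref{R}).

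\paragraph{Reduction to two variables.}
We replace $u_0$ by the density, and we split off from $\eta$ the direction on which $\cA$ is known exactly:
\[
y=\frac{\langle N,\xi\rangle}{\phi}=u_0-\frac j\phi,\qquad j=\int_qu\sinh\sigma,\qquad\eta=\frac{v_0}{\phi}N+(v',0).
\]
Then $\langle\xi,\eta\rangle=\bar yv_0+\langle u,v'\rangle$. Put $\ell=\int_q\Vt_+e^{-\sigma}u$. We drop the nonnegative $\|\cdot\|_V$ terms and use (\ref{ward}), (\ref{fsum}) and $2\rho\ge\phi^2$. This gives
\begin{align*}
\cA[\eta]&\ge\int_q\Omega_2|v'|^2+P^2|v_0|^2-\frac4\phi|v_0|\,\Big|\int_qP\cdot q\sinh\tau\;v'\Big|,\\
\cB[\xi]&\ge\int_q\Omega_2|u|^2+B(P)|y|^2-2\phi|y||\ell|-2|j||\ell|-\frac{2b(P)}{\phi}|y||j| .
\end{align*}

Recall that $\phi$ and $1/\Delta$ are both of order $\varepsilon^{-1/2}$, and that $b(P)\le CP^2$. By (\ref{R}), the negative term in the first line is bounded by $C\varepsilon^{1/2}|P||v_0|\,\|v'\|_*$. The negative terms in the second line are bounded by $C\varepsilon^{1/2}(|y|\,\|u\|_*+\|u\|_*^2)$. Combining this with (\ref{diag}), we obtain for small $\varepsilon$ and $0\le\Omega\le E$
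\begin{align}
M_\Omega\ge{}&\tfrac12\big(\|u\|_*^2+\|v'\|_*^2\big)+(E-\Omega)\big(\|u\|^2+\|v'\|^2\big)\nonumber\\
&+\big(B(P)-C\varepsilon\big)|y|^2+(1-C\varepsilon)P^2|v_0|^2-2\Omega\re\bar yv_0 .\label{Mlow}
\end{align}

At $\Omega=0$ this proves stability for every $P\neq0$. The second line has at most one negative direction, so there is at most one bound state. By (\ref{weak}), it has no negative direction if $\Omega\le(1-C_1\varepsilon)\omega_B(P)$. Let $\Omega_{\min}(P)$ be the lowest RPA frequency. With (\ref{upper}) we have
\begin{equation}\label{two}
\min\big\{E(P),\,(1-C\varepsilon)\omega_B(P)\big\}\le\Omega_{\min}(P)\le(1+C\varepsilon)\,\omega_B(P).
\end{equation}
For $P^2\ge17U_0$ the same inequalities follow from Theorem 2 and (\ref{upper}).

\paragraph{The crossing.}
By (\ref{two}), a bound state exists if $E>(1+C\varepsilon)\omega_B$, and none exists if $E\le(1-C\varepsilon)\omega_B$. From (\ref{weak}) and (\ref{thr}),
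\[
E^2=(P^2+4a)\big(\tfrac14P^2+2U(P/2)\big)\big(1+O(\varepsilon)\big).
\]
Define $P_c$ by $3\kappa P_c^4=16\Delta^2$, so that $P_c^4$ is of order $\varepsilon$. For small $P$ the terms $2U_0P^2$ in $E^2$ and $\omega_B^2$ cancel, and
\[
E^2-(1\pm C\varepsilon)^2\omega_B^2=\tfrac34\kappa\,(P_c^4-P^4)+O\big((P^2+\varepsilon)(P^4+P_c^4)\big).
\]
On a small fixed ball in $P$, the first term fixes the sign as soon as $\big||P|/P_c-1\big|\ge C_1\varepsilon^{1/2}$. Between this ball and $P^2=17U_0$, $E$ converges uniformly to $2\omega_B(P/2)$. By (\ref{convex}) and $\omega_B(0)=0$, this limit lies below $\omega_B(P)$ by a fixed margin, so there is no bound state in that range. We have proved the following.

\begin{theorem}
Let $U=\rho\Vt$ be fixed, with $V$ as in Section 2, and assume (\ref{convex}). For all sufficiently large $\rho$ and any ground state, the RPA is stable at every $P\neq0$. Put
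\[
P_c=\Big(\frac{16\,\Delta^2}{3\kappa}\Big)^{1/4}
=\Big(\frac{32\,U_0}{3\kappa\rho}\int_k\frac{U^2}{\omega_B}\Big)^{1/4}\big(1+o(1)\big).
\]
There is a constant $C$, depending only on $U$, such that:
\begin{enumerate}
\item for $0<|P|\le(1-C\rho^{-1/2})P_c$ there is exactly one bound state, and its frequency satisfies $|\Omega(P)/\omega_B(P)-1|\le C/\rho$;
\item for $|P|\ge(1+C\rho^{-1/2})P_c$ there is no bound state.
\end{enumerate}
\end{theorem}

\section{General Remarks}

One might expect the phonon to end when $c|P|$ reaches the pair gap $2\Delta$, that is at $|P|\sim\rho^{-1/2}$. It survives to the much larger momentum $P_c\sim\rho^{-1/4}$, because the threshold $2\omega(P/2)$ rises with almost the same slope. The two curves meet only when the upward curvature of the phonon overcomes the gap. The end point is a decay threshold of the kind discussed by Pitaevskii \cite{Pi}.

Our theorems concern the Gaussian approximation about its uniform ground state. In the true gas a phonon with convex dispersion is expected to decay at every small momentum \cite{Be,DP}. Theorem 3 thus measures the effect of the Gaussian gap: at high density, $|P|<P_c$ is the range in which the approximation suppresses Beliaev damping entirely.

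At strong coupling we make no claim for momenta between $P_0$ and $\sqrt{17\lambda\rho}$. In particular we have not excluded an instability towards a nonuniform state in that range. The width of the resonance above $P_c$ and the effect of temperature are also not treated here.

\end{document}
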